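# Proving early warning signs of oscillatory instability in voltage-regulated power networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper proves that a weighted sum of bus voltage variances rises over the whole range from no load to a Hopf bifurcation, in networks of any size whose voltage regulators share the same phase-lagging dynamics. Every derivative of this indicator with respect to load is positive. Earlier evidence for such growth came from simulated test cases, and earlier theory holds only near the bifurcation. The load bus variance has the same property when one bus is regulated, but with two it can fall by almost half. For a single load, two values of the indicator give a guaranteed upper bound on the remaining margin. We also characterize the regulators for which growth occurs in every network.

## I. Introduction

Poorly damped oscillations continue to disturb power grids, and phasor measurement units (PMUs) make it possible to watch for them during normal operation. Such oscillations typically begin at a Hopf bifurcation, where a complex pair of eigenvalues becomes unstable. Before that point the system recovers more and more slowly from random load changes. This critical slowing down enlarges the variance of measured signals.

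Ghanavati, Hines and Lakoba [1] observed in a simulated three-bus system that the load bus voltage variance grows monotonically over the entire loading range. This is what makes the warning early. Reference [2] computes such variances from a Lyapunov equation and examines a 39-bus case. Reference [3] relates them to participation factors of the power flow Jacobian. Reference [4] simulates converter-driven oscillations, and finds that statistical indicators warn in one scenario and fail in another.

The available theory is local. References [5], [6] give the divergence of the variance as the critical eigenvalue approaches the imaginary axis. Reference [7] shows that interference from other modes can reverse the trend farther away. Reference [8] fits the local power law to estimate the bifurcation point, without a guarantee on the estimate. To our knowledge, growth over the whole range before a Hopf bifurcation has not been proved for any broad class of networks.

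The closest analytical work is in control theory. Reference [9] writes the variance of a network of identical agents through a scalar function of the graph eigenvalues, and checks its monotonicity in examples. Reference [10] proves its convexity for delayed integrators. Reference [11] uses a similar decomposition for machines that differ only in rating. We borrow this decomposition, together with Clark's measures [12] and the link between completely monotone functions and Stieltjes matrices [13]. Residue evaluations of quadratic costs are also classical [14]. The new step is to prove that the scalar function is *completely* monotone for regulators of any order and delay, and for any noise correlation time.

In this paper, we use that step to obtain a global version of the observation in [1], and we determine where it fails. Sec. II presents the model and the results. Sec. III proves them through an eigenvalue analysis and discusses their scope. Sec. IV summarizes the contributions.

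## II. Model and results

This section first describes the networks under study. It then states how their voltage variances depend on load.

### A. Network model

Consider $n$ buses with voltage magnitudes $V$ and load level $\lambda\ge0$. The reactive currents balance when

$$[B+G(d/dt)K]\,(V^0-V)=\varphi(V,\lambda)+\Gamma(V,\lambda)\,\eta, \tag{1}$$

where:

- $V^0>0$ is the no-load voltage profile;
- $B$ is the susceptance matrix, which is symmetric and irreducible with nonpositive off-diagonal entries;
- $K\neq0$ is the diagonal matrix of regulator ratings $K_i\ge0$, with $K_i=0$ at unregulated buses;
- $G(s)$ is the regulators' common per-unit transfer function;
- $\eta$ is zero-mean stationary load noise with autocovariance $\Sigma e^{-a|t|}$, where $a>0$ and $\Sigma$ has nonnegative entries.

We assume that $\varphi(V,0)=0$ and that $\partial\varphi/\partial V$ is symmetric. The entries of $\varphi$ and $\Gamma$ are convergent series with nonnegative coefficients in $\lambda,1/V_1,\dots,1/V_n$, and $\Gamma\Sigma\Gamma^T\ne0$ for $\lambda>0$.

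Two standard models meet these assumptions. The first is the decoupled reactive power flow [15] on any topology, with $\varphi_i=\lambda Q_i/V_i$ and $Q_i\ge0$. The second is the full AC power flow on a lossless radial network, with line susceptances $b_{ik}$ and active line flows $\lambda P_{ik}$:

$$\varphi_i=\frac{\lambda Q_i}{V_i}+\sum_{k\sim i}b_{ik}V_k\left[1-\sqrt{1-\Big(\frac{\lambda P_{ik}}{b_{ik}V_iV_k}\Big)^2}\,\right].$$

Power noise corresponds to $\Gamma=\operatorname{diag}(1/V_i)$, and current noise to $\Gamma=I$. Noise at constant power factor, as in [1], corresponds to $\Gamma=\partial\varphi/\partial\lambda$.

We call a regulator *admissible* if

$$G(s)=e^{-s\tau}N(s)/D(s),\qquad \tau\ge0,\quad G(0)>0, \tag{2}$$

where $N,D$ are real polynomials with $\deg N<\deg D$, the roots of $D$ have negative real parts, and the roots of $N$, if any, have positive real parts. This includes any chain of lags, resonant low-pass filters and delays. It also includes the reduced model of the generators and exciters in [1] (Appendix A).

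The phase lag $\vartheta(\omega)=-\arg G(j\omega)$ of an admissible regulator has $\vartheta'>0$. Let $\omega_m$ be the real frequencies, of either sign, at which $G_m=G(j\omega_m)$ is real. Put $\kappa_c=\max_m(-G_m)$, attained at $\pm\omega_c$. We assume $\kappa_c>0$, since otherwise the regulator cannot cause an oscillatory instability. Then $\omega_c\neq0$.

Linearizing (1) about the equilibrium that starts from $V^0$ gives

$$(J+G(s)K)\,\Delta V=-\Gamma\eta,\qquad J(\lambda)=B+\partial\varphi/\partial V. \tag{3}$$

We assume that $B-\kappa_cK$ is positive definite, which makes the unloaded system stable. We also assume that the equilibrium, with $V>0$, reaches a first load $\lambda_H$ at which $J-\kappa_cK$ is singular. As in [2], all variances below are stationary variances of the linearized system.

### B. Variances of the bus voltages

Our indicator is

$$W(\lambda)=\sum_iK_i\operatorname{Var}(\Delta V_i).$$

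To state its exact value, define

$$\beta(s)=\frac{G(s)}{G(-s)},\quad h=\frac{1+\beta(a)}{1-\beta(a)},\quad \gamma=G(a),\quad p_m=\frac{a}{(a^2+\omega_m^2)\,\vartheta'(\omega_m)}.$$

Sums over $m$ include one extra index $\infty$, with $G_\infty=0$ and with $p_\infty$ chosen so that $\sum_mp_m=h$. Lemma 1 shows that $p_\infty\ge0$.

**Theorem 1 (growth over the whole range).** *Let $G$ be admissible. The equilibrium is stable for $\lambda<\lambda_H$, and at $\lambda_H$ a pair of eigenvalues crosses the imaginary axis transversally at $\pm j\omega_c$. Moreover,*

$$\frac{d^rW}{d\lambda^r}>0\qquad\text{for all } r\ge1 \text{ and } 0<\lambda<\lambda_H,$$

*and $(\lambda_H-\lambda)W$ has a finite positive limit at $\lambda_H$. With $\Omega(x)=\operatorname{tr}[\Gamma\Sigma\Gamma^TJ^{-1}K(J+xK)^{-1}]$,*

$$W=\sum_mp_m\,\Omega(G_m)+(1-h)\,\Omega(\gamma). \tag{4}$$

Thus $W$ is strictly increasing and strictly convex, wherever the loads, regulators and noise sources are placed. Equation (4) expresses it through static sensitivities, computed with each regulator replaced by a constant shunt.

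The indicator proposed in [1] is less reliable.

**Theorem 2 (load bus variance).** *Let $G$ be admissible.*

*(a) If only one bus is regulated, the variance of every bus voltage has positive derivatives of all orders on $(0,\lambda_H)$ and diverges at $\lambda_H$.*

*(b) For every $c>1/2$ there is a three-bus system with two identical admissible regulators and one load, and there are loads $\lambda_1<\lambda_2<\lambda_H$, such that the load bus variance at $\lambda_2$ is less than $c$ times its value at $\lambda_1$.*

The indicator $W$ also gives quantitative information about the margin.

**Theorem 3 (remaining margin).** *Let $G$ be admissible with $\beta(a)\le0$. Suppose there is one load, $\varphi=\lambda e_l/V_l$, with power noise of fixed level at bus $l$ only. At two loads $0<\lambda_1<\lambda_2<\lambda_H$, record $g=\lambda/V_l^2$ and $U=V_l^2W$. Then $\zeta=\sqrt{U_2/U_1}>1$ and*

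$$\frac{\lambda_H-\lambda_2}{\lambda_2}\le\frac{1-g_1/g_2}{\zeta-1}. \tag{5}$$

Evaluating (5) requires neither the network, the regulator parameters nor the noise level, and it holds at any distance from the bifurcation. For the machines of [1], the condition $\beta(a)\le0$ holds for all correlation times up to 1.29 s (Appendix A).

The last result concerns other regulators. Let $w(\omega)=a/[\pi(a^2+\omega^2)]$ be the normalized noise spectrum, and put

$$f(\kappa)=\int_{-\infty}^{\infty}\frac{w(\omega)\,d\omega}{|\kappa+G(j\omega)|^2},\qquad\kappa>\kappa_c. \tag{6}$$

**Theorem 4 (general regulators).** *Let $G$ be any finite sum of delayed, stable, strictly proper real rational functions, with $G(0)>0$ and $\kappa_c>0$. Then $W$ is nondecreasing on $[0,\lambda_H)$ in every network (1) if and only if $f$ is completely monotone, that is, $(-1)^rf^{(r)}\ge0$ on $(\kappa_c,\infty)$ for all $r\ge0$. This condition can fail when $G$ is a sum of three different admissible regulators.*

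## III. Discussion

The results follow from separating the regulator, which enters only through $f$, from the network, which enters only through matrices with a fixed sign pattern.

### A. Variance of a single mode

For $\kappa>\kappa_c$, the function $\kappa+G(s)$ has no zero in $\operatorname{Re}s\ge0$. Indeed, it has none for large $\kappa$. Since $G\to0$ at infinity in that half-plane, a zero can enter only through the imaginary axis, which requires $\kappa=-G_m$ for some $m$. By the open mapping theorem it also follows that $\gamma>-\kappa_c$.

**Lemma 1.** *For admissible $G$, we have $p_\infty\ge0$ and*

$$\kappa f(\kappa)=\sum_m\frac{p_m}{\kappa+G_m}+\frac{1-h}{\kappa+\gamma}. \tag{7}$$

*Furthermore, $f(\kappa)=\int_0^\infty e^{-\kappa t}\mu(t)\,dt$ with $\mu\ge0$.*

*Proof.* All roots of $D(s)N(-s)$ lie in the left half-plane. Hence

$$\beta(s)=e^{-2s\tau}\frac{D(-s)N(s)}{D(s)N(-s)}$$

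is analytic with $|\beta|<1$ in the right half-plane. In particular $h>0$. On the axis, $\beta=e^{-2j\vartheta}$.

Put $F=1/(\kappa+G)$ and $H_r=(1+r\beta)/(1-r\beta)$ for $0<r<1$. Both are bounded and analytic in the right half-plane, and $w$ is the Poisson kernel of the point $a$. Therefore

$$(1-H_r(a))F(a)=\int(\operatorname{Re}F+\operatorname{Im}H_r\operatorname{Im}F)\,w\,d\omega-\int\operatorname{Re}F\,\operatorname{Re}H_r\,w\,d\omega. \tag{8}$$

On the axis,

$$H_r=\frac{1-r^2-4jr\sin\vartheta\cos\vartheta}{(1-r)^2+4r\sin^2\vartheta},\qquad F=|F|^2\big(\kappa+|G|\cos\vartheta+j|G|\sin\vartheta\big).$$

As $r\uparrow1$, $\operatorname{Im}H_r\to-\cot\vartheta$ almost everywhere, and $|\operatorname{Im}H_r\operatorname{Im}F|\le|G||F|^2$. By dominated convergence, the first integral in (8) tends to $\int\kappa|F|^2w\,d\omega=\kappa f(\kappa)$.

The measure $\operatorname{Re}H_r\,w\,d\omega$ is positive, with total mass $H_r(a)\to h$. As a function of $\vartheta$, $\operatorname{Re}H_r$ is an approximate identity with mass $\pi$ at each multiple of $\pi$. The measure therefore concentrates mass $\pi w(\omega_m)/\vartheta'(\omega_m)=p_m$ at each $\omega_m$. The remaining mass $p_\infty\ge0$ escapes to infinity, where $F=1/\kappa$. So the second integral tends to $\sum_mp_m/(\kappa+G_m)$, which proves (7).

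By (7), $f$ is the Laplace transform of the function $\mu$ with

$$\mu(0)=0,\qquad\mu'(t)=\sum_mp_me^{-G_mt}+(1-h)e^{-\gamma t}.$$

Expanding (6) and using Poisson's formula gives $f=\kappa^{-2}-2\gamma\kappa^{-3}+O(\kappa^{-4})$. Comparison with (7) yields $\sum_mp_mG_m=\gamma(1+h)$. Jensen's inequality with weights $p_m/h$ now gives

$$\mu'(t)\ge e^{-\gamma t}\big(he^{-\gamma t/h}+1-h\big). \tag{9}$$

If $h\le1$ or $\gamma\le0$, the right side is positive. Otherwise it changes sign exactly once, from positive to negative, and its integral over $(0,\infty)$ is

$$\frac{h^2}{\gamma(1+h)}-\frac{h-1}{\gamma}=\frac1{\gamma(1+h)}>0.$$

In all cases its integral over $(0,t)$ is nonnegative, so $\mu\ge0$. ∎

### B. Eigenvalue analysis of the network

A smooth function of $\lambda\in[0,\lambda_H)$ is *absolutely monotone* (AM) if it and all its derivatives are nonnegative. For matrices this is meant entrywise. Sums and products of AM functions are AM. So are smooth pointwise limits, because the property is equivalent to nonnegativity of all forward differences.

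A *Stieltjes matrix* is a symmetric positive definite matrix with nonpositive off-diagonal entries. We use three standard facts [16, Ch. 6]:

- The inverse of a Stieltjes matrix is nonnegative, and is strictly positive in the irreducible case.
- An irreducible, singular, positive semidefinite matrix with this sign pattern has a one-dimensional null space, spanned by a positive vector.
- The proper principal submatrices of such a singular matrix are positive definite.

**Lemma 2.** *If $M(\lambda)$ is Stieltjes and $-M'$ is AM, then $M^{-1}$ and $e^{-tM}$ are AM for $t\ge0$.*

*Proof.* The first claim follows by induction from $M^{-1}\ge0$ and $(M^{-1})'=M^{-1}(-M')M^{-1}$. For the second, take $c=\max_iM_{ii}(0)$. Then $cI-M$ is AM, and $e^{-tM}=e^{-ct}\sum_rt^r(cI-M)^r/r!$. ∎

*Proof of Theorem 1.*

*Step 1: the equilibrium.* At $\lambda_H$, the matrix $J-\kappa_cK$ has a positive null vector $v$, which we normalize by $v^TKv=1$. Since $G(0)+\kappa_c>0$, the matrix $J+G(0)K$ is Stieltjes on all of $[0,\lambda_H]$. Hence the equilibrium is analytic there, and the nose of the PV curve is not reached first.

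Let $y=V^0-V$. All partial derivatives of $\varphi$ and $\Gamma$ with respect to $(y,\lambda)$ are nonnegative, because this holds for each $1/(V_i^0-y_i)$. Differentiate the equilibrium equation $(B+G(0)K)y=\varphi$ a total of $r$ times. This expresses $(J+G(0)K)y^{(r)}$ as a polynomial with nonnegative coefficients in $y',\dots,y^{(r-1)}$. By induction $y$ is AM. Consequently $B-J=\partial\varphi/\partial y$ and $\Xi=\Gamma\Sigma\Gamma^T$ are AM.

*Step 2: elimination of unregulated buses.* Let $R$ and $L$ index the regulated and unregulated buses, and define

$$A=K_R^{-1/2}(J_{RR}-J_{RL}J_{LL}^{-1}J_{LR})K_R^{-1/2},\qquad C=K_R^{-1/2}\,[\,I,\;-J_{RL}J_{LL}^{-1}\,].$$

Put $X=\operatorname{diag}(0,J_{LL}^{-1})$. Block inversion gives

$$(J+xK)^{-1}=X+C^T(A+x)^{-1}C, \tag{10}$$

and the $R$ rows of $K^{1/2}(J+xK)^{-1}$ equal $(A+x)^{-1}C$.

The block $-J_{RL}$ is AM, and $J_{LL}^{-1}$ is AM by Lemma 2. Hence $X$, $C$, $-A'$ and $S=C\Xi C^T$ are AM. The matrix $A-\kappa_cI$ is Stieltjes for $\lambda<\lambda_H$, being a scaled Schur complement of $J-\kappa_cK$. So every eigenvalue $\kappa_i$ of $A$ exceeds $\kappa_c$. The modes of (3) solve $\kappa_i+G(s)=0$, and they are stable by Sec. III-A.

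*Step 3: the variance.* We have $K_R^{1/2}\Delta V_R=-(A+G)^{-1}C\Gamma\eta$. Since $A$ is symmetric,

$$W=\int\operatorname{tr}\big[(A+G)^{-1}S(A+\bar G)^{-1}\big]w\,d\omega=\operatorname{tr}[f(A)S]. \tag{11}$$

Inserting (7) and using $C^TA^{-1}(A+x)^{-1}C=J^{-1}K(J+xK)^{-1}$ gives (4). Lemma 1 also gives

$$W=\int_0^\infty\operatorname{tr}\big[e^{-tA}S\big]\,\mu(t)\,dt, \tag{12}$$

which is AM by Lemma 2.

*Step 4: the bifurcation.* At $\lambda_H$, the smallest eigenvalue $\kappa_1=\kappa_c$ of $A$ is simple. Its unit eigenvector is $u=K_R^{1/2}v_R$, and $C^Tu=v$. Thus $\kappa_1'=v^TJ'v$.

The matrix $-J'$ is nonnegative and nondecreasing. It cannot vanish at $\lambda_H$, for then $J(\lambda_H)=B$. Hence $\kappa_1'<0$. Also $\operatorname{Re}G'(j\omega_c)=\kappa_c\vartheta'(\omega_c)>0$. The root of $\kappa_1+G(s)=0$ at $j\omega_c$ moves with velocity $-\kappa_1'/G'(j\omega_c)$, so it crosses the axis transversally.

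Only finitely many $G_m$ lie below $-\kappa_c/2$. By (7), $f$ therefore has a simple pole at $\kappa_c$ with positive residue. Since $u^TSu=v^T\Xi v>0$, (11) shows that $(\lambda_H-\lambda)W$ has a finite positive limit.

Finally, suppose $W^{(r)}(\lambda_0)=0$ for some $\lambda_0\in(0,\lambda_H)$. Being nonnegative and nondecreasing, $W^{(r)}$ vanishes on $[0,\lambda_0]$. By analyticity $W$ is a polynomial, which contradicts its divergence. ∎

Step 4 also shows that the critical mode moves all bus voltages in phase, with the positive shape $v$. It cannot be hidden from any bus or from any noise source.

*Proof of Theorem 2.* For (a), $A$ and $S$ are scalars. Poisson's formula gives $\int(A+G)^{-1}w\,d\omega=(A+\gamma)^{-1}$. By (10),

$$\operatorname{Cov}(\Delta V)=X\Xi X+\frac{X\Xi C^TC+C^TC\Xi X}{A+\gamma}+f(A)\,S\,C^TC.$$

Every term is AM. Each entry of the last term diverges, because $C^T\to v>0$. Strict positivity of the derivatives follows as in Step 4. Part (b) is proved in Appendix B. ∎

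*Proof of Theorem 3.* Here $J=B-ge_le_l^T$, and $g$ increases with $\lambda$ because $V_l$ does not increase. Put $z_x=e_l^T(B+xK)^{-1}e_l$. This decreases in $x$, and $z_{-\kappa_c}=1/g_H$, where $g_H=g(\lambda_H)$. So $0<z_x\le1/g_H$ for $x\ge-\kappa_c$. The Sherman–Morrison formula gives

$$V_l^2\,\Omega(x)=\frac{\Sigma_{ll}\;e_l^TB^{-1}K(B+xK)^{-1}e_l}{(1-gz_0)(1-gz_x)}.$$

The numerator is positive and independent of load. For $0<z\le1/g_H$,

$$1<\frac{1-g_1z}{1-g_2z}\le\frac{g_H-g_1}{g_H-g_2}.$$

Since $\beta(a)\le0$ means $h\le1$, all weights in (4) are nonnegative. Hence $1<\zeta\le(g_H-g_1)/(g_H-g_2)$, that is, $g_H-g_2\le(g_2-g_1)/(\zeta-1)$. Finally, $V_l(\lambda_H)\le V_l(\lambda_2)$ gives $\lambda_H/\lambda_2\le g_H/g_2$, and (5) follows. ∎

*Proof of Theorem 4.* If $f$ is completely monotone, Bernstein's theorem [17] represents it as the Laplace transform of a positive measure. Steps 1–3 then give (12) with that measure, so $W$ is AM.

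Conversely, fix $\kappa>\kappa_c$ and let $\Pi$ be the adjacency matrix of a path on $n$ buses. Take $K=I$ and $B=\kappa I-\delta\Pi$ with $\delta>0$ small. Put current noise at bus 1 and the load $\varphi=\lambda e_n/V_n$ at bus $n$. Then $W=e_1^Tf(B-ge_ne_n^T)e_1$, where $g=\lambda/V_n^2$.

On a small circle around $\kappa$, we have $[(z-B)^{-1}]_{1n}=(-\delta)^{n-1}(z-\kappa)^{-n}+O(\delta^n)$. Cauchy's formula gives

$$\frac{dW}{dg}\bigg|_{g=0}=-\frac1{2\pi j}\oint f(z)\,[(z-B)^{-1}]_{1n}^2\,dz=-\frac{\delta^{2n-2}f^{(2n-1)}(\kappa)}{(2n-1)!}+O(\delta^{2n-1}).$$

Monotonicity in every network therefore forces all odd derivatives of $f$ to be nonpositive. Each even derivative is then nonincreasing and tends to zero at infinity, so it is nonnegative. The example with three regulators is in Appendix B. ∎

### C. Scope of the results

Independent PMU noise of fixed level adds a constant to $W$, so the growth in Theorem 1 survives it. Such noise can only lower $\zeta$, so (5) remains valid whenever the resulting $\zeta$ exceeds 1. Theorem 1's conclusions on growth also hold for sums of independent load noises with different correlation times, because their variances add.

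The results concern exact variances of the linearized model, and sampling error is not analyzed. They cover oscillations caused by voltage regulation. They do not cover rotor swing dynamics, line losses, or active power flows around loops. In particular, they apply to a reduction of the machines in [1], and not to the full sixth-order model simulated there.

## IV. Conclusion

In this paper, we proved that the rating-weighted voltage variance increases, with all its derivatives positive, from no load to the Hopf bifurcation. This holds for networks of any size and for admissible regulators of any order and delay. The load bus variance shares the property with one regulated bus, but can lose it with two. Complete monotonicity of one scalar function decides whether a regulator gives growth in every network. For a single load with sufficiently fast noise, two values of the indicator bound the remaining margin from above.

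## Appendix A: System data

Neglecting the load angle, the flux-decay generator with exciter (cf. [18]) is

$$I=\frac{E'-V}{X_d'},\qquad T'_{do}\dot E'=-E'-(X_d-X_d')I+E_{fd},\qquad\Delta E_{fd}=-K_0\frac{1+sT_1}{1+sT_2}\Delta V.$$

Eliminating $E'$ gives $-\Delta I/\Delta V=1/X_d'+G(s)$. The constant is absorbed into $B$, and with $\rho=X_d/X_d'-1$,

$$G(s)=\frac{(K_0-\rho)-(\rho T_2-K_0T_1)s}{(1+sT_2)(X_d+sT'_{do}X_d')}.$$

This is admissible when $K_0>\rho$ and $K_0T_1\le\rho T_2$.

Both machines in [1] have $X_d=1.81$, $X_d'=0.3$, $T'_{do}=7.8$, $K_0=20$, $T_1=1$ and $T_2=12$. We omit their damper windings and their two exciter lags of at most 0.05 s. They then differ only in rating, and

$$G(s)\approx\frac{14.97-40.4s}{(1+12s)(1.81+2.34s)},\qquad\kappa_c\approx1.68,\qquad\omega_c\approx0.62\ \text{rad/s}.$$

The three roots of $D(s)N(-s)$ are real, with moduli at most $1.81/2.34$. Hence $\beta(a)\le0$ whenever $1/a\le1.29$ s.

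Table I of [1] suggests that this is the mode that became unstable there. Its three voltage entries are nearly equal. Its ratios of speed to rotor angle correspond to about 0.6 rad/s, if the speeds are per unit on a 60 Hz base.

## Appendix B: Counterexamples

*Load bus variance.* Take $a=1$, $K=\operatorname{diag}(1,1,0)$, $V_3^0=1$, and

$$G(s)=\frac{1-\epsilon s}{(s+\epsilon/2)^2},\qquad B=\begin{pmatrix}4&0&-1\\0&2&-\delta\\-1&-\delta&1\end{pmatrix}.$$

This $G$ is admissible, with $\kappa_c=1$. Bus 3 carries the load $\varphi=\lambda e_3/V_3$ and unit power noise. Let $g=\lambda/V_3^2$, $d=1-g$ and $q=(1,\delta)^T$. Then

$$A=\operatorname{diag}(4,2)-qq^T/d,\qquad V_3=1/(1+gz),$$

where $z=[(B+G(0)K)^{-1}]_{33}\to1$ as $\epsilon\to0$. For small $\delta$ and $\epsilon$, the load increases with $g$ up to the Hopf point, which is near $g=2/3$.

Let $(\kappa_i,u_i)$ be the orthonormal eigenpairs of $A$. By (10),

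$$\Delta V_3=-\frac1{V_3}\Big[\frac1d+\frac1{d^2}\sum_{i=1}^2\frac{(q^Tu_i)^2}{\kappa_i+G}\Big]\eta_3.$$

As $\epsilon\to0$, we have $\omega_c\to1$, $\vartheta'(\omega_c)\sim2\epsilon$, $h\sim1/(2\epsilon)$, $\gamma\to1$, and the other weights in (7) are $o(1/\epsilon)$. So (7) gives

$$\epsilon f(\kappa)\to\psi(\kappa)=\frac1{\kappa(\kappa^2-1)}.$$

The functions $\sqrt\epsilon/(\kappa_i+G(j\omega))$ are thus bounded in $L^2(w)$, and they tend to zero uniformly away from $\omega=\pm\kappa_i^{-1/2}$. For $\kappa_1\ne\kappa_2$ the cross terms vanish in the limit, and

$$\epsilon\operatorname{Var}(\Delta V_3)\to\frac{(1+g)^2}{d^4}\sum_i(q^Tu_i)^4\,\psi(\kappa_i). \tag{13}$$

Now let $\delta\to0$ and compare two loads.

- At fixed $g_1<1/2$, the sum in (13) tends to $\psi(4-1/(1-g_1))$. This approaches $\psi(2)$ as $g_1\uparrow1/2$.
- At $g_2=(1+\delta^2)/2$, the diagonal entries of $A$ are equal. So $u_i=(1,\pm1)^T/\sqrt2$, and the eigenvalues are distinct and tend to 2. The sum tends to $\psi(2)/2$.

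The prefactor in (13) is continuous at $g=1/2$. Choosing first $g_1$, then $\delta$, then $\epsilon$ brings the ratio of the two variances arbitrarily close to $1/2$. This proves Theorem 2(b). Physically, the second regulator comes into resonance with the first and acts as a vibration absorber.

*Unequal regulators.* Three admissible regulators at one bus add up to

$$G(s)=\frac1{s+\nu}+\frac{2(1-\nu)}{(s+\nu)^2}+\frac{(1-\nu)^2}{(s+\nu)^3}=\frac{(s+1)^2}{(s+\nu)^3},\qquad0<\nu<1.$$

With $k=1/\kappa$, the Routh–Hurwitz condition for $\kappa+G$ is

$$2k^2+(3\nu^2+6\nu-1)k+8\nu^3>0.$$

At $\nu=1/9$ the left side equals $2(k-2/27)^2$. For $\nu>1/9$ it is positive for all $k>0$. As $\nu\downarrow1/9$, Fatou's lemma gives $f(27/2)\to\infty$, while $f(10)$ stays bounded. So $f(27/2)>f(10)$ for some $\nu>1/9$.

A sufficiently small common delay preserves this inequality, since it changes $G(j\omega)$ uniformly little. It also makes $\kappa_c$ positive and less than 10. Thus $f$ is not monotone on $(\kappa_c,\infty)$, which completes the proof of Theorem 4.

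## References

[1] G. Ghanavati, P. D. H. Hines, and T. I. Lakoba, "Investigating early warning signs of oscillatory instability in simulated phasor measurements," arXiv:1312.5371, 2013.

[2] G. Ghanavati, P. D. H. Hines, and T. I. Lakoba, "Identifying useful statistical indicators of proximity to instability in stochastic power systems," *IEEE Trans. Power Syst.*, vol. 31, 2016.

[3] S. Chevalier and P. D. H. Hines, "Identifying system-wide early warning signs of instability in stochastic power systems," arXiv:1601.00963, 2016.

[4] L. I. Benedetti, R. Preece, and P. N. Papadopoulos, "Early warning of sub-synchronous oscillations using statistical metrics of measurement data," arXiv:2612.19848, 2026.

[5] C. Kuehn, "A mathematical framework for critical transitions: Bifurcations, fast-slow systems and stochastic dynamics," *Physica D*, vol. 240, 2011.

[6] N. Masuda, "A theory of spatial early warning signals for tipping points on complex networks," arXiv:2608.15476, 2026.

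[7] A. Morr, N. Boers, and P. Ashwin, "Internal noise interference to warnings of tipping points in generic multidimensional dynamical systems," *SIAM J. Appl. Dyn. Syst.*, vol. 23, 2024.

[8] N. Masuda, "Detecting and forecasting tipping points from sample variance alone," arXiv:2602.10817, 2026.

[9] H. K. Mousavi and N. Motee, "Explicit characterization of performance of a class of networked linear control systems," arXiv:1908.01421, 2019.

[10] Y. Ghaedsharaf, M. Siami, C. Somarakis, and N. Motee, "Performance improvement in noisy linear consensus networks with time-delay," arXiv:1810.08287, 2018.

[11] F. Paganini and E. Mallada, "Global analysis of synchronization performance for power systems: Bridging the theory-practice gap," *IEEE Trans. Autom. Control*, vol. 65, 2020.

[12] D. N. Clark, "One dimensional perturbations of restricted shifts," *J. Analyse Math.*, vol. 25, 1972.

[13] C. A. Micchelli and R. A. Willoughby, "On functions which preserve the class of Stieltjes matrices," *Linear Algebra Appl.*, vol. 23, 1979.

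[14] K. Walton and J. E. Marshall, "Closed form solution for time delay systems' cost functionals," *Int. J. Control*, vol. 39, 1984.

[15] J. W. Simpson-Porco, F. Dörfler, and F. Bullo, "Voltage collapse in complex power grids," *Nature Commun.*, vol. 7, 2016.

[16] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.

[17] D. V. Widder, *The Laplace Transform*. Princeton Univ. Press, 1941.

[18] V. Venkatasubramanian, H. Schättler, and J. Zaborszky, "Voltage dynamics: Study of a generator with voltage control, transmission, and matched MW load," *IEEE Trans. Autom. Control*, vol. 37, 1992.
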